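\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\newenvironment{proof}{\par\vspace{0.3cm}\noindent{\sc Proof:} \ignorespaces}%
{\nolinebreak\hfill $\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eo}{\varepsilon_{\mathrm{orb}}}
\newcommand{\er}{\varepsilon_{\mathrm{rel}}}
\newcommand{\ev}{\varepsilon_{\mathrm{val}}}

\title{Optimal Approximation of Lyapunov Functions\\ from Noisy Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately Lyapunov functions of an exponentially stable equilibrium can be recovered from noisy samples of the vector field. Let the field be of class $C^s$ on $\R^d$, $s\ge1$, and let it be observed at $m$ evenly spread sites with noise of finite variance. We construct a single approximation with three properties. Its orbital derivative has uniform error of order $(\log m/m)^{s/(2s+d)}$. Its values have the smaller uniform error $(\log m/m)^{s/(2s+d-1)}$, without the logarithm if $d=1$. Finally, for a quadratic prescribed decay, its orbital derivative has relative error $m^{-(s-1)/(2s+d)}$ right up to the equilibrium, so that for $s>1$ it is a strict Lyapunov function with no neighbourhood removed. All three rates are optimal, as is their dependence on the confidence level. For the orbital derivative we also find the optimal error for arbitrary sites and noise levels. The earlier estimate of Giesl, Hamzi, Rasmussen and Webster requires $s\ge(3d+7)/2$, excludes a neighbourhood of the equilibrium, and decays no faster than $m^{-1/6}$.
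\end{abstract}

\section{Introduction}\label{sec:intro}

A Lyapunov function certifies that an equilibrium of a differential equation is attracting, and its sublevel sets locate part of the basin of attraction. Explicit formulas are rare, so these functions are usually computed numerically; the available methods are surveyed in \cite{GieHaf15}. One of them prescribes the orbital derivative and solves the resulting first order PDE by collocation with radial basis functions \cite{Gie07,GieWen07}. A neighbourhood of the equilibrium then needs separate treatment, which is possible when the vector field is known \cite{Gie08}.

Giesl, Hamzi, Rasmussen and Webster \cite{GHRW} considered a vector field that is available only through noisy samples. They combined kernel regression with collocation and bounded the uniform error of the orbital derivative away from the equilibrium. Later work on Lyapunov functions from data has mostly pursued other guarantees. The papers \cite{Bof20,KooMak26} bound the probability that a certificate fails on a random trajectory, and \cite{TacLiaJon24} uses optimisation to obtain a certificate for all Lipschitz fields compatible with the data. Tang \cite{Tan26} approximates a Zubov function from snapshots of the flow, with an error that is proportional to the distance from the equilibrium and is controlled by the fill distance.

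In this paper we return to the problem of \cite{GHRW} and prove matching upper and lower bounds. Part of the gain comes from regression theory. The optimal uniform rates for a smooth function and its derivatives are due to Stone \cite{Sto82}; see \cite{Gai07} for nonuniform design densities and \cite{HouLi26} for kernel ridge regression. Regression rates alone, however, do not give the right answer for the Lyapunov function itself, which can be recovered \emph{more} accurately than the vector field because noise averages out along orbits. This effect is known for a single integral curve of a $C^2$ field: Koltchinskii, Sakhanenko and Cai \cite{KSC07} obtained the rate $m^{-2/(d+3)}$, and Sakhanenko \cite{Sak11} proved its optimality. We need it for every $s\ge1$, uniformly over initial points, for orbits whose speed tends to zero, and without spoiling the orbital derivative.

Two devices achieve this. We follow orbits by an Euler scheme that spends unused observations at each step, as in stochastic approximation, so that the noise forms a martingale. We then replace collocation by a convex minimisation problem in which the gradient is penalised. The statistical tools are standard: norming sets for polynomials \cite[Chapter 3]{Wen05}, the median of means in a metric space \cite{NemYud83,HsuSab16}, and lower bounds by testing \cite{Tsy09,DLLO16}.

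\section{Setting of the Problem and Main Results}\label{sec:setting}

We study the system
\begin{equation}\label{eq:ode}
\dot x=f^*(x),\qquad f^*\in C^s(\R^d,\R^d),
\end{equation}
where $d\ge1$ and $s\ge1$ is real. The $C^s$ norm is the sum of the supremum norms of the derivatives of orders $0,\dots,\lfloor s\rfloor$ and, for non-integer $s$, the H\"older seminorm of order $s-\lfloor s\rfloor$ of the highest derivative. Only a compact part of phase space matters, so after multiplication by a cut-off function we may assume that this norm is finite. The flow is denoted by $\varphi_t$. We assume that the origin is an equilibrium and that all eigenvalues of $Df^*(0)$ have negative real part. Its basin of attraction is $A$.

As in \cite{GHRW}, we approximate the two Lyapunov functions given by
\begin{align*}
\langle\nabla V,f^*\rangle&=-p\quad\text{on }A, & V(0)&=0,\\
\langle\nabla T,f^*\rangle&=-\bar c\quad\text{on }A\setminus\{0\}, & T&=\xi_T\quad\text{on }\Gamma .
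\end{align*}
Here $p\in C^2(\R^d,\R)$ vanishes at the origin and is positive elsewhere, $\bar c>0$, $\xi_T\in C^1(\R^d,\R)$, and $\Gamma$ is a non-characteristic hypersurface (Definition~\ref{def:nonchar}). These objects are given to the algorithm. Thus the position of the equilibrium is known when we approximate $V$; it is not used for $T$. To treat both functions together we write
\[
(U,g,b)=\bigl(V,\;p,\;\min\{1,|x|\}\bigr)\qquad\text{or}\qquad(U,g,b)=(T,\bar c,1).
\]

The data are $y_i=f^*(x_i)+\eta_i$, $i=1,\dots,m$, at deterministic sites $x_i\in\R^d$. The components $\eta_i^k$ are independent, with mean zero and variance at most $\sigma^2$. Nothing else is assumed about their laws. We fix a failure probability $0<\delta\le1/16$; upper bounds for larger $\delta$ follow from those for $\delta=1/16$.

\begin{definition}[Admissible sets]\label{def:adm}
Let $X\subset A$ be compact, and let $\Omega$ be a compact subset of the interior of $X$ with nonempty interior. The pair $(\Omega,X)$ is admissible for $V$ if $\Omega$ is a positively invariant neighbourhood of the origin. It is admissible for $T$ if $0\notin X$, $\Gamma\subset\Omega$, and each point of $\Omega$ is joined to $\Gamma$ by an orbit segment in $\Omega$.
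\end{definition}

Typical choices of $\Omega$ are $\{V\le R\}$ and $\{R_1\le T\le R_2\}$. Let $h=\max_{y\in X}\min_i|y-x_i|$ be the fill distance, which we assume to be less than $1$, and put
\[
\eo=\Bigl(h^d\log\frac1{h\delta}\Bigr)^{\frac{s}{2s+d}},\qquad
\er=\Bigl(h^d\log\frac1{\delta}\Bigr)^{\frac{s-1}{2s+d}},\qquad
\ev=\Bigl(h^d\log\frac1{h^{d-1}\delta}\Bigr)^{\frac{s}{2s+d-1}}.
\]
The approximations $\hat V$ and $\hat T$ are constructed in \S\ref{sec:algorithm}. They involve one tuning constant $a>0$, which does not depend on $h$ or $\delta$.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $s\ge1$, let $(\Omega,X)$ be admissible, and fix $a>0$ sufficiently small. There is a constant $C$ such that the following holds whenever $h^d\log(1/(h\delta))$ is sufficiently small.
\begin{enumerate}
\item With probability at least $1-\delta$, for all $x\in\Omega$,
\begin{align}
\bigl|\langle\nabla\hat V(x),f^*(x)\rangle+p(x)\bigr|&\le C\min\bigl\{\eo|x|,\;\er|x|^2\bigr\},\label{eq:mainV1}\\
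|\hat V(x)-V(x)|&\le C\ev.\label{eq:mainV2}
\end{align}
\item With probability at least $1-\delta$, for all $x\in\Omega$,
\begin{align}
\bigl|\langle\nabla\hat T(x),f^*(x)\rangle+\bar c\bigr|&\le C\eo,\label{eq:mainT1}\\
|\hat T(x)-T(x)|&\le C\ev.\label{eq:mainT2}
\end{align}
Moreover, $\hat T=T$ on $\Gamma$.
\end{enumerate}
The constant $C$ and the two smallness conditions depend on $f^*$ only through the number $M$ of Lemma~\ref{lem:M}, applied to $X$.
\end{theorem}

Suppose that $p(x)\ge c|x|^2$ on $\Omega$, as for the usual choice $p(x)=|x|^2$. Then \eqref{eq:mainV1} bounds the \emph{relative} error of the orbital derivative by $C\er$. If $s>1$ and the data are dense enough, it follows that $\langle\nabla\hat V,f^*\rangle\le-p/2$ on $\Omega$, and integration along orbits gives $\hat V\ge V/2$. Hence $\hat V$ is a strict Lyapunov function on all of $\Omega$.

These estimates cannot be improved, even if the orbits are known exactly and only the speed along them is uncertain. For $\beta>0$ let
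\[
\mathcal F_\beta=\bigl\{(1+u)f^*:\ u\in C_c^\infty(\R^d,\R),\ |u|\le\tfrac12,\ \|uf^*\|_{C^s}\le\beta\bigr\},
\]
and write $U_f$ for the Lyapunov function of $f\in\mathcal F_\beta$. For small $\beta$, Theorem~\ref{thm:main} holds uniformly on $\mathcal F_\beta$, by Lemma~\ref{lem:M}. An \emph{estimator} is any $C^1$ function that depends measurably on the data; it may also depend on $f^*$. We call the sites \emph{quasi-uniform} if each ball of radius $r\ge h$ contains at most $C_{\mathrm{qu}}(r/h)^d$ of them. For quasi-uniform sites in $X$ we have $m\asymp h^{-d}$, which gives the rates in the abstract.

\begin{theorem}\label{thm:lower}
Let $(\Omega,X)$ be admissible, let the sites be quasi-uniform, and let the noise be Gaussian with variance $\sigma^2>0$. For every $\beta>0$ there is $c>0$ such that the following holds whenever $h^d\log(1/(h\delta))$ is sufficiently small. For every estimator $\hat U$, each of the inequalities
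\begin{align}
\|\langle\nabla\hat U,f\rangle+g\|_{L^\infty(\Omega)}&\ge c\,\eo,\label{eq:low1}\\
\|\hat U-U_f\|_{L^\infty(\Omega)}&\ge c\,\ev,\label{eq:low2}\\
\sup_{\Omega\setminus\{0\}}\frac{|\langle\nabla\hat U,f\rangle+p|}{p}&\ge c\,\er\qquad(\text{for }U=V)\label{eq:low3}
\end{align}
holds with probability greater than $\delta$ when the data come from a suitable $f\in\mathcal F_\beta$.
\end{theorem}

For the orbital derivative, which is the quantity estimated in \cite{GHRW}, we can dispense with invariance and with all assumptions on the sites, and let $\sigma\ge0$ vary. Let $\mathcal D\subset A$ be compact and satisfy an interior cone condition, with $0\notin\mathcal D$ if $U=T$. For $r\in\{2^{-1},2^{-2},\dots\}$, let $\mathcal Q_r$ be the set of half-open dyadic cubes of side $r$ contained in $\mathcal D$, and let $n_Q$ be the number of sites in $Q$. If $\mathcal Q_r\neq\emptyset$ and all these numbers are positive, define $\nu(r)>0$ by
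\begin{equation}\label{eq:nu}
\sum_{Q\in\mathcal Q_r}\bigl(1+\nu(r)^2\bigr)^{-n_Q}=\delta .
\end{equation}
Otherwise we interpret $\sigma\nu(r)$ as $\infty$. Only finitely many $r$ give a finite value, and we set
\[
\mathcal R=\min_r\ \{r^s+\sigma\nu(r)\}.
\]

\begin{theorem}\label{thm:design}
There is $\mathcal R_0=\mathcal R_0(d,s,\mathcal D)>0$ such that the following holds for all sites, all $\sigma\ge0$ and all $0<\delta\le1/16$.
\begin{enumerate}
\item If $\mathcal R\le\mathcal R_0$, then Algorithm~\ref{alg:design}, run with any nonempty trial set $\mathcal W\subset C^1(\R^d,\R)$, gives with probability at least $1-\delta$
\[
\|\langle\nabla\hat U,f^*\rangle+g\|_{L^\infty(\mathcal D)}\le C\Bigl(\mathcal R+\inf_{W\in\mathcal W}\|\nabla(W-U)\|_{L^\infty(\mathcal D)}\Bigr).
\]
\item Let $0\notin\mathcal D$ and $\beta>0$. For every estimator $\hat U$ there are $f\in\mathcal F_\beta$ and a noise law of the permitted kind for which, with probability greater than $\delta$,
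\[
\|\langle\nabla\hat U,f\rangle+g\|_{L^\infty(\mathcal D)}\ge c\min\{\mathcal R,\mathcal R_0\}.
\]
\end{enumerate}
The constants $C,c>0$ do not depend on the sites, $\sigma$ or $\delta$, and $C$ depends on $f^*$ only through the number $M$ of Lemma~\ref{lem:M}, applied to $\mathcal D$.
\end{theorem}

The infimum in the first part is zero for $\mathcal W=C^1(\R^d,\R)$. For a finite dimensional space, for instance of radial basis functions, it is a discretisation error controlled by the user, like the collocation error in \cite{GHRW}.

The bound of \cite[Theorem 2.1]{GHRW} is expressed through $h$ and the Euclidean norm of the vector $\mathbf w$ of volumes of the Voronoi cells in $X$. It holds for $s\ge(3d+7)/2$, with a stronger requirement in even dimensions. With the most favourable values of its parameters, and without the collocation error, it has the order
\begin{equation}\label{eq:old}
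h^{1/2}+\bigl(\|\mathbf w\|/\sqrt\delta\bigr)^{1/3}.
\end{equation}
For Lebesgue measure $\|\mathbf w\|\ge\mathrm{vol}(X)\,m^{-1/2}$, so \eqref{eq:old} is never of smaller order than $m^{-1/6}$. In the same range of $s$, the exponent $s/(2s+d)$ exceeds $3/8$. The next statement improves both exponents in \eqref{eq:old} for every set of sites, since $s/(s+d)>3/5$ in that range.

\begin{corollary}\label{cor:w}
Let the sites be distinct points of a compact set $X\supset\mathcal D$, with fill distance $h$ and Lebesgue Voronoi volumes $\mathbf w$. Then
\[
\mathcal R\le C\Bigl(h^s+\bigl(\sigma\|\mathbf w\|/\sqrt\delta\bigr)^{s/(s+d)}\Bigr),
\]
provided that the right hand side is sufficiently small.
\end{corollary}

We do not optimise constants or study running times, and our algorithms use the value of $s$. For the values and for the relative error, optimality is proved for quasi-uniform sites and a fixed noise level only.

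The paper proceeds as follows. In \S\ref{sec:converse} we recall the Lyapunov functions and bound their gradients, and \S\ref{sec:local} collects facts on local polynomial fits. The algorithms are stated in \S\ref{sec:algorithm}. The errors in the vector field and in the orbits are estimated in \S\ref{sec:errors}. We prove the upper bounds in \S\ref{sec:upper} and the lower bounds in \S\ref{sec:lowerproof}.

\section{Converse theorems for Lyapunov functions}\label{sec:converse}

\begin{definition}\label{def:nonchar}
A compact set $\Gamma=\{H=0\}\subset A\setminus\{0\}$, where $H\in C^1(\R^d,\R)$, is a non-characteristic hypersurface if $\langle\nabla H,f^*\rangle<0$ on $\Gamma$ and every orbit in $A\setminus\{0\}$ meets $\Gamma$.
\end{definition}

The orbit of $x\in A\setminus\{0\}$ then meets $\Gamma$ at a unique time $\theta(x)$, and $\theta$ is $C^1$ by the implicit function theorem. The Lyapunov functions of the classical converse theorems \cite[Theorems 2.38 and 2.46]{Gie07} are
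\begin{equation}\label{eq:VT}
V(x)=\int_0^\infty p(\varphi_t(x))\,dt,\qquad T(x)=\xi_T\bigl(\varphi_{\theta(x)}(x)\bigr)+\bar c\,\theta(x).
\end{equation}
A field $f\in\mathcal F_\beta$ has the same oriented orbits as $f^*$, and travel times change by a factor of at most $2$. So $A$, $\Gamma$ and the admissible sets are the same for $f$, and \eqref{eq:VT} defines $U_f$.

\begin{lemma}\label{lem:M}
Let $\mathcal K\subset A$ be compact, with $0\notin\mathcal K$ if $U=T$. There are $\beta>0$ and $M\ge1$ such that every $f\in\mathcal F_\beta$, with flow $\varphi_t$, satisfies for $x\in\mathcal K$ and $t\ge0$
\[
\|f\|_{C^s}\le M,\quad |\varphi_t(x)|\le Me^{-t/M}|x|,\quad |f(x)|\ge\frac{b(x)}M,\quad|\nabla U_f(x)|\le Mb(x),
\]
and, if $U=T$, also $|\theta(x)|\le M$.
\end{lemma}
\begin{proof}
The first bound is clear. The third holds because $|f|\ge|f^*|/2$, the origin is the only zero of $f^*$ in $A$, and $Df^*(0)$ is invertible.

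Choose an inner product $\langle\cdot,\cdot\rangle_*$, a number $\gamma>0$ and a closed ball $\mathcal B$ about the origin for this inner product, such that $\langle Df^*(x)v,v\rangle_*\le-2\gamma|v|_*^2$ on $\mathcal B$. For small $\beta$, the same holds for $f$ with $\gamma$ in place of $2\gamma$. Then $\mathcal B$ is positively invariant, and the flow of $f$ contracts it at rate $\gamma$. All orbits from $\mathcal K$ enter $\mathcal B$ within a time that is bounded uniformly in $f$. Gronwall's inequality on this initial time interval gives
\[
|\varphi_t(x)|\le Ce^{-\gamma t}|x|,\qquad\|D\varphi_t(x)\|\le Ce^{-\gamma t}\qquad(x\in\mathcal K,\ t\ge0).
\]
Since $\nabla p(0)=0$ and $p\in C^2$, we may differentiate under the integral in \eqref{eq:VT}:
\begin{equation}\label{eq:gradV}
\nabla V_f(x)=\int_0^\infty D\varphi_t(x)^{\top}\nabla p(\varphi_t(x))\,dt .
\end{equation}
This yields $|\nabla V_f(x)|\le C|x|$. For $T$, the hitting time is bounded on $\mathcal K$ uniformly in $f$, and hence so is $D\varphi_{\theta(x)}(x)$. Moreover $\nabla\theta=-D\varphi_\theta^\top\nabla H/\langle\nabla H,f\rangle$, where $\nabla H$ and $f$ are evaluated at the hitting point. The denominator is bounded away from zero on $\Gamma$, so $\nabla T_f$ is bounded.
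\end{proof}

When $U$ is regarded as an element of $C^1(\R^d,\R)$, we multiply it by a cut-off function equal to $1$ near the compact set under consideration.

\section{Local polynomial approximation}\label{sec:local}

\subsection{Stencils}

Put $\ell=\lceil s\rceil-1$, and let $B\ge\max\{1,4d\ell^2\}$ be a fixed power of two. All cubes are half-open and parallel to the axes. We divide a cube $Q$ of side $\rho\le1$ into $B^d$ equal \emph{cells}. A \emph{stencil} $S$ in $Q$ consists of one site from each cell. Let $P_S$ be the least squares fit to the data on $S$ by an $\R^d$-valued polynomial of degree at most $\ell$. Disjoint stencils give independent fits. Let $f_Q$ be the Taylor polynomial of $f^*$ of degree $\ell$ at the centre of $Q$.

\begin{lemma}\label{lem:stencil}
The fit $P_S$ is unique, and with $C_0=C_0(d,s)$ we have
\[
\sup_Q|\E P_S-f_Q|+\sup_Q|f^*-f_Q|\le C_0M\rho^s,\qquad\E\sup_Q|P_S-\E P_S|^2\le C_0^2\sigma^2 .
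\]
\end{lemma}
\begin{proof}
For a scalar polynomial $P$ of degree at most $\ell$, Markov's inequality for polynomials gives $|\partial_kP|\le2\ell^2\rho^{-1}\sup_Q|P|$ on $Q$. So $P$ varies by at most $\frac12\sup_Q|P|$ in a cell, and $\sup_Q|P|\le2\max_S|P|$. This proves uniqueness. Least squares is an orthogonal projection in $\R^S$, so the fit to a vector $w\in\R^S$ is bounded on $Q$ by $2|w|$. Apply this to each component of the noise and of the Taylor remainder $f^*-f_Q$.
\end{proof}

Let $\|\cdot\|_Q$ be the $L^2$ norm for normalised Lebesgue measure on $Q$. By scaling and equivalence of norms in finite dimension, for each fixed $\kappa$ and all polynomials of degree at most $\ell$,
\begin{equation}\label{eq:equiv}
|P(x)|+\rho\|DP(x)\|\le C\|P\|_Q\qquad\text{if }\mathrm{dist}(x,Q)\le\kappa\rho.
\end{equation}
If $Q\subset X$ and $\rho\ge3Bh$, we can split each cell into cubes of side at least $3h$, each of which contains a site. Hence
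\begin{equation}\label{eq:count}
\text{$Q$ contains at least $(\rho/(6Bh))^d$ disjoint stencils.}
\end{equation}

\subsection{Medians}

Given $w_1,\dots,w_k$ in a metric space, let $R_j$ be the least radius of a closed ball about $w_j$ that contains more than half of them. Their \emph{median} is the first $w_j$ for which $R_j$ is minimal \cite{NemYud83,HsuSab16}.

\begin{lemma}\label{lem:median}
If $w_1,\dots,w_k$ are independent and each lies within $\epsilon$ of $w$ with probability at least $1-\pi$, then their median lies within $3\epsilon$ of $w$ with probability at least $1-(4\pi)^{k/2}$.
\end{lemma}
\begin{proof}
The probability that at least half of the points are further than $\epsilon$ from $w$ is at most $2^k\pi^{k/2}$. Otherwise $\min_jR_j\le2\epsilon$, and the ball of this radius about the median contains a point within $\epsilon$ of $w$.
\end{proof}

Let $\nu>0$, and let $n$ be maximal such that $Q$ contains $2n$ disjoint stencils. Group these into $k=\lfloor2n/n_0\rfloor$ blocks of size $n_0=\lceil\nu^{-2}\rceil$, and average the fits in each block. The \emph{median fit} $\hat P_Q$ with parameter $\nu$ is the median of these averages in the norm $\|\cdot\|_Q$.

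\begin{lemma}\label{lem:fit}
If $(1+\nu^2)^{-n}\le1/4$, then $k\ge1$, and with probability at least $1-(1+\nu^2)^{-n}$,
\[
\|\hat P_Q-f_Q\|_Q\le3C_0(M\rho^s+15\sigma\nu).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:stencil} and Chebyshev's inequality, a block average is further than $C_0(M\rho^s+15\sigma\nu)$ from $f_Q$ with probability at most $\pi=1/(225n_0\nu^2)$. If $\nu\ge1$, then $k=2n$ and $(4\pi)^{k/2}\le(2\nu^2)^{-n}\le(1+\nu^2)^{-n}$. If $\nu<1$, then $2n/n_0\ge n\nu^2\ge\log4>1$, so $k\ge\max\{1,n\nu^2/2\}$. Since $4\pi\le4/225<e^{-4}$, we obtain $(4\pi)^{k/2}\le e^{-n\nu^2}\le(1+\nu^2)^{-n}$. Now apply Lemma~\ref{lem:median}.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

The approximation in Theorem~\ref{thm:main} is computed in three stages. They use the same data, and we never need them to be independent of one another. The first stage estimates the vector field, at a resolution that becomes slightly finer near the equilibrium. We show in \S\ref{sec:errors} that enough stencils are available.

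\begin{algorithm}[Vector field]\label{alg:field}
For $j\ge0$ put $r_j=\bigl(h^d(j+\log(1/\delta))\bigr)^{1/(2s+d)}$. Split $\Omega$ into the sets
\[
\Omega_0=\{x\in\Omega: b(x)\le r_0/4\},\qquad\Omega_j=\{x\in\Omega:2^{j-3}r_0<b(x)\le2^{j-2}r_0\}\quad(j\ge1).
\]
Cover $\Omega_j$ by cubes from a grid of side $r_j$, and compute the median fit with parameter $\nu=r_j^s/a$ in each cube that meets $\Omega_j$. For $j\ge1$ and $x\in\Omega_j$, let $\hat f(x)=\hat P_Q(x)$, where $Q$ is the cube containing $x$. The set $\Omega_0$ occurs only for $U=V$. Cover it by the single cube $Q$ centred at the origin, and put $\hat f(x)=\hat P_Q(x)-\hat P_Q(0)$ there.
\end{algorithm}

The second stage estimates short orbit segments, starting from a finite subset $\mathbf q$ of
\[
\Omega'=\{x\in\Omega:b(x)\ge\sqrt{\ev}\}.
\]
If $d\ge2$, let $\mathbf q$ be a maximal $\ev$-separated subset of $\Omega'$. If $d=1$, then $\Omega'$ consists of two intervals, and we can use fewer points. We choose $\mathbf q$ so that it contains their endpoints, neighbouring points in an interval satisfy $|q-q'|\le a^2\min\{b(q),b(q')\}$, and each set $\{2^{-j-1}<b\le2^{-j}\}$ contains at most $Ca^{-2}$ points, with $C$ depending only on $\Omega$. Write $\Lambda=\log(1/(h^{d-1}\delta))$.

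\begin{algorithm}[Orbits]\label{alg:orbit}
For each $q\in\mathbf q$, put $v=b(q)$ and
\[
\rho=\bigl(h^d\Lambda v^{-3/2}\bigr)^{\frac1{2s+d-1}},\qquad K=\bigl\lceil\Lambda(av)^{-1/2}\bigr\rceil,\qquad N=\lceil a^2\rho^{-2s}\rceil,\qquad\Delta=a/N.
\]
Take a grid of side $\rho$. In each of its cubes that is contained in $X$, form as many disjoint stencils as possible and deal them into $K$ ordered piles of equal size, discarding the remainder. Perform $K$ runs, the $i$-th of which uses only the $i$-th pile of each cube. A run starts at $z_0=q$ and iterates
\[
z_{k+1}=z_k+\Delta\,P_{S_k}(z_k),\qquad k=0,\dots,N-1,
\]
where $S_k$ is the first unused stencil in the pile of the cube containing $z_k$. It returns the piecewise linear curve on $[0,a]$ through the points $(k\Delta,z_k)$. If at some step no stencil is available, the run is aborted and returns the constant curve $q$. Let $\gamma_q$ be the median of the $K$ curves in the supremum norm.
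\end{algorithm}

The last stage is a convex problem. Let $\mathcal W$ be the set of $W\in C^1(\R^d,\R)$ with $W(0)=0$ if $U=V$, or with $W=\xi_T$ on $\Gamma$ if $U=T$. Put
\[
\omega(x)=\min\{\eo,\ \er\,b(x)\}.
\]

\begin{algorithm}[Approximation of $V$ or $T$]\label{alg:U}
Define $J=J_1+J_2+J_3$ on $\mathcal W$ by
\begin{align*}
J_1(W)&=\sup_{X\setminus\{0\}}\frac{|\nabla W|}{b},\qquad\qquad
J_2(W)=\sup_{\Omega\setminus\{0\}}\frac{|\langle\nabla W,\hat f\rangle+g|}{b\,\omega},\\
J_3(W)&=\max_{q\in\mathbf q}\ \sup_{0\le t\le a}\frac{\bigl|W(\gamma_q(t))-W(q)+\int_0^tg(\gamma_q(\tau))\,d\tau\bigr|}{\ev\,b(q)^{1/4}}.
\end{align*}
Choose $\hat U\in\mathcal W$ with $J(\hat U)\le\inf_{\mathcal W}J+1$.
\end{algorithm}

The term $J_1$ transfers information from the estimated dynamics to the true dynamics, $J_2$ controls the orbital derivative, and $J_3$ controls the values. The field $\hat f$ is only evaluated, so it need not be continuous or have a stable equilibrium.

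For Theorem~\ref{thm:design} a simpler procedure suffices. By the cone condition there are $\kappa$ and $\rho_*\le1/2$ such that, for each dyadic $\rho\le\rho_*$, every point of $\mathcal D$ is within $\kappa\rho$ of a cube of $\mathcal Q_\rho$. We take $\mathcal R_0=(\rho_*/(2B))^s$.

\begin{algorithm}[Arbitrary sites]\label{alg:design}
Let $r$ attain the minimum in the definition of $\mathcal R$. Compute the median fit with parameter $\nu(r)$ in every cube of $\mathcal Q_{2Br}$. For $x\in\mathcal D$ put $\tilde f(x)=\hat P_Q(x)$, where $Q$ is the first of these cubes that is nearest to $x$. Choose $\hat U$ in the given trial set so that it minimises
\[
\tilde J(W)=\|\langle\nabla W,\tilde f\rangle+g\|_{L^\infty(\mathcal D)}+\mathcal R\,\|\nabla W\|_{L^\infty(\mathcal D)}
\]
up to an additive error $\mathcal R$.
\end{algorithm}

\section{Error estimates for the vector field and the orbits}\label{sec:errors}

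In this section the assumptions of Theorem~\ref{thm:main} are in force. We first fix $a$ small, and then take $h^d\log(1/(h\delta))$ small. Constants $C$ may depend on $a$, but numbered constants do not. In particular we assume
\begin{equation}\label{eq:a}
Ma\le\min\bigl\{\tfrac13,\ \tfrac12\mathrm{dist}(\Omega,\partial X)\bigr\}.
\end{equation}

\subsection{Error in the vector field}

\begin{lemma}\label{lem:field}
With probability at least $1-\delta/2$, we have $|\hat f-f^*|\le C\omega$ on $\Omega$.
\end{lemma}
\begin{proof}
If $\Omega_j\ne\emptyset$, then $j\le3+\log_2(1/r_0)\le C\log(1/h)$, and so $r_j^s\le C\eo$. In particular all cubes lie in $X$, and $\nu\le1$. Write $\Lambda_j=j+\log(1/\delta)$. Then $(r_j/h)^d=\Lambda_jr_j^{-2s}$ is large, and by \eqref{eq:count} each cube contains $2n$ disjoint stencils with $n\ge c_1\Lambda_jr_j^{-2s}$. Thus
\[
(1+\nu^2)^{-n}\le e^{-n\nu^2/2}\le\exp\bigl(-c_1\Lambda_j/(2a^2)\bigr).
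\]
Since $r_j\ge r_0$, at most $C_12^{jd}$ cubes meet $\Omega_j$. For small $a$, the sum of these probabilities over all $j$ and all cubes is at most $\delta/2$. By Lemma~\ref{lem:fit}, outside an event of this probability every cube used for $\Omega_j$ satisfies $\|\hat P_Q-f_Q\|_Q\le Cr_j^s$.

For $j\ge1$, \eqref{eq:equiv} now gives $|\hat f-f^*|\le Cr_j^s$ on $\Omega_j$. This is at most $C\omega$, because $r_j^s\le C\eo$ and, on $\Omega_j$,
\[
r_j^s\le(1+j)^{1/2}r_0^s\le2^jr_0^s\le8r_0^{s-1}b=8\er b .
\]
On the cube covering $\Omega_0$, \eqref{eq:equiv} and Taylor's theorem give $\|D\hat P_Q-Df^*\|\le Cr_0^{s-1}$. As $\hat f(0)=f^*(0)=0$, we obtain $|\hat f(x)-f^*(x)|\le C\er|x|$ on $\Omega_0$. This is also at most $Cr_0^s\le C\eo$.
\end{proof}

\subsection{Error in the orbits}

We have $\frac d{dt}f^*(\varphi_t(q))=Df^*(\varphi_t(q))f^*(\varphi_t(q))$. Hence \eqref{eq:a} implies $|f^*(\varphi_t(q))-f^*(q)|\le|f^*(q)|/2$ for $0\le t\le a$, and so
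\begin{equation}\label{eq:speed}
|\varphi_t(q)-\varphi_{t'}(q)|\ge\frac{b(q)}{2M}|t-t'|\qquad(q\in\Omega,\ t,t'\in[0,a]).
\end{equation}

\begin{lemma}\label{lem:orbit}
With probability at least $1-\delta/2$, for all $q\in\mathbf q$,
\[
\sup_{0\le t\le a}|\gamma_q(t)-\varphi_t(q)|\le C\ev\,b(q)^{-3/4}.
\]
\end{lemma}
\begin{proof}
Fix $q$ and use the notation of Algorithm~\ref{alg:orbit}. Since $s/(2s+d-1)\le1/2$ and $\sqrt{\ev}\le v\le1$,
\begin{equation}\label{eq:rho}
\rho^s\le\ev v^{-3/4}\le\min\{v,\ev^{5/8}\}.
\end{equation}
So $\rho$ is small uniformly in $q$. Consequently $\Delta\ge\rho^{2s}/(2a)$, while $N\Delta^2=a^2/N\le\rho^{2s}$.

\emph{Size of the piles.} The definition of $\rho$ gives $(\rho/h)^d=\Lambda v^{-1/2}\cdot\rho^{1-2s}/v$, and $\rho^{1-2s}/v\ge1/\rho$ is large. By \eqref{eq:count} and the definition of $K$, every pile holds at least
\begin{equation}\label{eq:pile}
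c_2\sqrt a\,\rho^{1-2s}/v
\end{equation}
stencils.

\emph{An auxiliary run.} Consider one run, modified as follows: whenever no stencil is available, it uses $f^*(z_k)$ in place of $P_{S_k}(z_k)$ and continues. Let $\mathcal G_k$ be generated by the stencils used before step $k$ and the data on them. The point $z_k$ and the choice of $S_k$ are $\mathcal G_k$-measurable. On the event that a specified list of stencils is used in steps $0,\dots,k$, the last stencil is disjoint from the earlier ones, and the event depends only on the data on the earlier ones. Hence, given $\mathcal G_k$, the noise on $S_k$ has its original law. By Lemma~\ref{lem:stencil},
\[
z_{k+1}=z_k+\Delta\bigl(f^*(z_k)+\alpha_k+\xi_k\bigr),
\]
where $|\alpha_k|\le C_0M\rho^s$, $\E[\xi_k\mid\mathcal G_k]=0$ and $\E[|\xi_k|^2\mid\mathcal G_k]\le C_0^2\sigma^2$. In steps without a stencil, $\alpha_k=\xi_k=0$. Doob's maximal inequality and $N\Delta^2\le\rho^{2s}$ show that, with probability at least $15/16$,
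\begin{equation}\label{eq:doob}
\max_{k\le N}\Bigl|\Delta\sum_{j<k}\xi_j\Bigr|\le4C_0\sigma\rho^s .
\end{equation}
One Euler step along the exact orbit has error at most $M^2\Delta^2$. So on the event \eqref{eq:doob}, the errors $e_k=|z_k-\varphi_{k\Delta}(q)|$ satisfy
\[
e_k\le M\Delta\sum_{j<k}e_j+C_0M\rho^s+4C_0\sigma\rho^s+M^2\rho^{2s}.
\]
The discrete Gronwall inequality and $MN\Delta\le1/3$ give $e_k\le C_2\rho^s$ for all $k\le N$. Linear interpolation adds an error of at most $M^2\Delta^2\le M^2\rho^{2s}$.

\emph{The run is not aborted.} We remain on the event \eqref{eq:doob}. By \eqref{eq:a}, all cubes visited by the auxiliary run lie in $X$. If $z_j$ and $z_k$ belong to the same cube, then $|\varphi_{j\Delta}(q)-\varphi_{k\Delta}(q)|\le(\sqrt d+2C_2)\rho$, because $s\ge1$. By \eqref{eq:speed},
\[
|j-k|\le\frac{2M(\sqrt d+2C_2)\rho}{v\Delta}\le C_3\,a\,\rho^{1-2s}/v .
\]
Each cube is therefore visited at most $1+C_3a\rho^{1-2s}/v$ times. This is less than \eqref{eq:pile} if $C_3\sqrt a\le c_2/2$ and $\rho$ is small. Hence a stencil is always available, and the actual run coincides with the auxiliary one.

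\emph{All starting points.} We have shown that each run is uniformly within $C\rho^s$ of the true orbit with probability at least $15/16$. The $K$ runs use disjoint data, so they are independent. By Lemma~\ref{lem:median} and \eqref{eq:rho}, the claimed bound fails at $q$ with probability at most
\[
2^{-K}\le(h^{d-1}\delta)^{\lambda/\sqrt{b(q)}},\qquad\lambda=\frac{\log2}{\sqrt a}.
\]
If $d\ge2$, then $\ev\ge h^{d/2}$, so $\mathbf q$ has at most $C_4h^{-d^2/2}$ points. The total failure probability is at most $C_4h^{-d^2/2}(h\delta)^\lambda$. If $d=1$, it is at most $C_4a^{-2}\sum_{j\ge0}\delta^{\lambda2^{j/2}}$. Since $\delta\le1/16$, both expressions are at most $\delta/2$ for small $a$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

\subsection{Proof of Theorem \ref{thm:main}}

We work on the event, of probability at least $1-\delta$, on which Lemmas~\ref{lem:field} and \ref{lem:orbit} both hold. The rest of the argument is deterministic.

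Let $q\in\mathbf q$ and $0\le t\le a$. By \eqref{eq:a}, \eqref{eq:rho} and Lemma~\ref{lem:orbit}, the segment from $\varphi_t(q)$ to $\gamma_q(t)$ lies in $X$, and $b\le Cb(q)$ on it. Also $|\nabla g|\le Cb$ on $X$, and $U(\varphi_t(q))-U(q)=-\int_0^tg(\varphi_\tau(q))\,d\tau$. For $W\in\mathcal W$ it follows that
\begin{multline}\label{eq:transfer}
\Bigl|\Bigl[W(\gamma_q(t))-W(q)+\int_0^tg(\gamma_q(\tau))\,d\tau\Bigr]-\bigl[(W-U)(\varphi_t(q))-(W-U)(q)\bigr]\Bigr|\\
\le C\bigl(1+J_1(W)\bigr)\,\ev\,b(q)^{1/4}.
\end{multline}

We first take $W=U$. Lemma~\ref{lem:M} gives $J_1(U)\le M$, and \eqref{eq:transfer} gives $J_3(U)\le C$. Since $\langle\nabla U,\hat f\rangle+g=\langle\nabla U,\hat f-f^*\rangle$, Lemma~\ref{lem:field} gives $J_2(U)\le C$. Therefore
\[
J(\hat U)\le J(U)+1\le C .
\]

\emph{The orbital derivative.} On $\Omega\setminus\{0\}$,
\[
|\langle\nabla\hat U,f^*\rangle+g|\le|\langle\nabla\hat U,\hat f\rangle+g|+|\nabla\hat U|\,|\hat f-f^*|\le C\,b\,\omega .
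\]
For $U=V$ the left hand side vanishes at the origin. This proves \eqref{eq:mainV1} and \eqref{eq:mainT1}.

\emph{The values.} Put $E=\hat U-U$. Then $|\nabla E|\le Cb$ on $X$. If $U=T$, then $E=0$ on $\Gamma$. If $U=V$, then $E(0)=0$, and so
\begin{equation}\label{eq:anchor}
|E(x)|\le C|x|^2\le C\ev\qquad\text{for }|x|\le\sqrt{\ev}.
\end{equation}
From \eqref{eq:transfer} with $W=\hat U$ we obtain, for all $z\in\mathbf q$,
\begin{equation}\label{eq:incr}
|E(\varphi_t(z))-E(z)|\le C\ev\,b(z)^{1/4}\qquad(0\le t\le a).
\end{equation}

Let $d\ge2$. Each $z\in\Omega'$ is within $\ev\le b(z)$ of some $q\in\mathbf q$, and then $|\varphi_t(z)-\varphi_t(q)|\le2\ev$ for $t\le a$. The segments joining these points lie in $X$, and $b\le Cb(z)$ on them. The gradient bound for $E$ thus extends \eqref{eq:incr} to all $z\in\Omega'$.

For $U=V$ and $x\in\Omega$, the points $z_k=\varphi_{ka}(x)$ stay in $\Omega$. We add the inequalities \eqref{eq:incr} until $z_k$ first leaves $\Omega'$, and then use \eqref{eq:anchor}. By Lemma~\ref{lem:M},
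\[
|E(x)|\le C\ev\Bigl(1+\sum_{k\ge0}\bigl(Me^{-ka/M}|x|\bigr)^{1/4}\Bigr)\le C\ev .
\]
For $U=T$ we have $\Omega'=\Omega$. The orbit segment between $x$ and $\Gamma$ lies in $\Omega$ and has duration at most $M$. We apply \eqref{eq:incr} at most $\lceil M/a\rceil$ times, starting from the earlier endpoint, and again find $|E(x)|\le C\ev$.

Finally let $d=1$, and let $q,q'$ be neighbouring points of $\mathbf q$ in one interval of $\Omega'$, with the flow directed from $q$ to $q'$. By \eqref{eq:speed} and \eqref{eq:a}, the orbit of $q$ travels at least $ab(q)/(2M)\ge a^2b(q)$ in time $a$, so it passes $q'$. By \eqref{eq:incr}, the oscillation of $E$ between $q$ and $q'$ is at most $C\ev b(q)^{1/4}$. Our choice of $\mathbf q$ gives $\sum_{q}b(q)^{1/4}\le C$, so the oscillation on each interval of $\Omega'$ is at most $C\ev$. Each interval contains a point of $\Gamma$ or a point covered by \eqref{eq:anchor}. This proves \eqref{eq:mainV2} and \eqref{eq:mainT2} in all dimensions.\hfill$\square$

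\begin{remark}[Smaller trial sets]\label{rem:trial}
{\rm
We may replace $\mathcal W$ in Algorithm~\ref{alg:U} by any subset that contains some $W_0$ with $|\nabla(W_0-U)|\le\min\{\eo,\er,\ev\}\,b$ on $X$. Indeed, $|\hat f|\le C(b+\omega)$ and \eqref{eq:transfer} then give $J(W_0)\le C$, which is all that the proof needs.

A countable subset that does not depend on $f^*$ always suffices, so $\hat U$ can be chosen measurably. For $T$, and likewise in Algorithm~\ref{alg:design}, this follows from separability in the $C^1$ norm. For $V$, dominated convergence in \eqref{eq:gradV} shows that $\nabla V(x)=Gx+o(|x|)$ for some matrix $G$. The functions with such an expansion are separable for the seminorm $J_1$, since $\nabla W/b$ extends continuously to the compact space obtained by using polar coordinates at the origin.}
\end{remark}

\subsection{Proof of Theorem \ref{thm:design}, part 1, and of Corollary \ref{cor:w}}

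Let $r$ be as in Algorithm~\ref{alg:design}. Since $r^s\le\mathcal R_0$, we have $2Br\le\rho_*$. Each $Q\in\mathcal Q_{2Br}$ is a union of cubes of $\mathcal Q_r$; let $Q'$ be one of these with the fewest sites. Every cell of $Q$ consists of $2^d\ge2$ cubes of $\mathcal Q_r$, so $Q$ contains $2n_{Q'}$ disjoint stencils. Different $Q$ give different $Q'$. By \eqref{eq:nu}, Lemma~\ref{lem:fit} applies to each $Q$, and the failure probabilities sum to at most $\delta$. By \eqref{eq:equiv} and Taylor's theorem, with probability at least $1-\delta$,
\[
\sup_{\mathcal D}|\tilde f-f^*|\le C\bigl(r^s+\sigma\nu(r)\bigr)=C\mathcal R .
\]
On this event, every $W\in C^1(\R^d,\R)$ satisfies
\[
\|\langle\nabla W,f^*\rangle+g\|_{L^\infty(\mathcal D)}\le C\tilde J(W),\qquad
\tilde J(W)\le C\bigl(\mathcal R+\|\nabla(W-U)\|_{L^\infty(\mathcal D)}\bigr).
\]
The second inequality uses $\langle\nabla W,\tilde f\rangle+g=\langle\nabla(W-U),\tilde f\rangle+\langle\nabla U,\tilde f-f^*\rangle$ and $|\nabla U|\le M$. Apply the first inequality to $\hat U$ and take the infimum in the second. This proves part 1.

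For the corollary, let $8h\le r\le\rho_*$ be dyadic and $Q\in\mathcal Q_r$. Every point of the concentric cube of side $r/2$ has its nearest site in $Q$. So $\sum_{x_i\in Q}w_i\ge(r/2)^d$, and the Cauchy--Schwarz inequality gives $1/n_Q\le(2/r)^{2d}\sum_{x_i\in Q}w_i^2$. Since $(1+\nu^2)^n\ge n\nu^2$, equation \eqref{eq:nu} implies
\[
\delta\le\nu(r)^{-2}\sum_{Q\in\mathcal Q_r}\frac1{n_Q}\le\nu(r)^{-2}(2/r)^{2d}\|\mathbf w\|^2.
\]
Thus $\mathcal R\le r^s+(2/r)^d\sigma\|\mathbf w\|/\sqrt\delta$. Now take the smallest dyadic $r$ that is at least $\max\{8h,(\sigma\|\mathbf w\|/\sqrt\delta)^{1/(s+d)}\}$.\hfill$\square$

\section{Proof of the lower bounds}\label{sec:lowerproof}

\subsection{Testing changes of speed}

Let $\psi_1,\dots,\psi_N\in C_c^\infty(\R^d,[0,1])$ have disjoint supports, and let $0<\epsilon\le1/2$. For $\zeta\in\{-1,1\}^N$ put
\[
f_\zeta=\Bigl(1+\epsilon\sum_j\zeta_j\psi_j\Bigr)f^*,\qquad\alpha_{ji}=\epsilon\,\psi_j(x_i)f^*(x_i)\in\R^d .
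\]
We say that the $\psi_j$ have \emph{scale} $r\le1$ if $\|D^k\psi_j\|_\infty\le Cr^{-k}$ for $k\le\lfloor s\rfloor+1$. Then $\|\sum_j\zeta_j\psi_j\|_{C^s}\le Cr^{-s}$. Hence $f_\zeta\in\mathcal F_\beta$ for $\epsilon=c_0r^s$ and a small constant $c_0$. Below, $c_0$ is decreased as needed, and $C$ does not depend on it.

\begin{lemma}\label{lem:test}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The noise is Gaussian with variance $\sigma^2>0$, and $\sum_i|\alpha_{ji}|^2\le\frac18\sigma^2\log(N/\delta)$ for every $j$.
\item[(b)] We have $\sum_j\prod_{i,k}\sigma^2/\bigl(\sigma^2+(\alpha_{ji}^k)^2\bigr)\ge4\delta$, where $0/0=1$, and the noise is as defined in the proof.
\end{enumerate}
Then for every estimator $\hat\zeta$ of $\zeta$ there is $\zeta$ such that $\hat\zeta\ne\zeta$ with probability greater than $\delta$ under $f_\zeta$.
\end{lemma}
\begin{proof}
In both cases, the data in the support of $\psi_j$ have a law $\mu_{j,\zeta_j}$ that depends only on $\zeta_j$, and the remaining data do not depend on $\zeta$. Let $\pi_j=\int\min\{d\mu_{j,1},d\mu_{j,-1}\}$. By independence, the probability of success, averaged over $\zeta$, is at most
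\[
\prod_j\frac12\int\max\{d\mu_{j,1},d\mu_{j,-1}\}=\prod_j\Bigl(1-\frac{\pi_j}2\Bigr).
\]
If $\sum_j\pi_j\ge4\delta$, this is at most $e^{-2\delta}<1-\delta$, as required.

In case (a), the Kullback--Leibler divergence of the two laws is $\mathrm{KL}_j=2\sigma^{-2}\sum_i|\alpha_{ji}|^2\le\frac14\log(N/\delta)$. The Bretagnolle--Huber inequality $\pi_j\ge\frac12e^{-\mathrm{KL}_j}$ \cite[Lemma 2.6]{Tsy09} gives $\sum_j\pi_j\ge\frac12\delta^{1/4}\ge4\delta$, since $\delta\le1/16$.

In case (b), if $\alpha=\alpha_{ji}^k\ne0$, let $\eta_i^k=-\zeta_j\alpha$ with probability $\sigma^2/(\sigma^2+\alpha^2)$ and $\eta_i^k=\zeta_j\sigma^2/\alpha$ otherwise. This variable has mean zero and variance $\sigma^2$. All other noise components are zero. Under either sign, the data in the support of $\psi_j$ equal the values of $f^*$ with probability given by the $j$-th product in (b). So $\pi_j$ is at least this product.
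\end{proof}

Suppose that $\psi_j(z_j)=1$. Given $\hat U$, put $\hat\zeta_j=1$ if $\langle\nabla\hat U,f^*\rangle+g\ge0$ at $z_j$, and $\hat\zeta_j=-1$ otherwise. Since $f_\zeta(z_j)=(1+\epsilon\zeta_j)f^*(z_j)$, inspection of the two cases gives
\begin{equation}\label{eq:test}
\hat\zeta_j\ne\zeta_j\quad\Longrightarrow\quad|\langle\nabla\hat U(z_j),f_\zeta(z_j)\rangle+g(z_j)|\ge\epsilon\,g(z_j).
\end{equation}

\subsection{Proof of Theorem \ref{thm:lower}}

We use the following observation. If $r\le C\eo^{1/s}$ and $N\ge\max\{1,c/r\}$, then
\begin{equation}\label{eq:log}
\log(N/\delta)\ge c'\log(1/(h\delta)).
\end{equation}
This is clear if $\delta\le h$. If $\delta>h$, then $\log(1/(h\delta))\le2\log(1/h)$, so $r$ is at most a fixed positive power of $h$, and \eqref{eq:log} follows since $h$ is small. All radii used below are at least $h$, so that quasi-uniformity applies.

\emph{The orbital derivative.} Put $r=\eo^{1/s}$ and $\epsilon=c_0r^s$. In a fixed closed ball inside $\Omega\setminus\{0\}$, place $N\ge cr^{-d}$ disjoint balls of radius $r$. Let the $\psi_j$ be bumps of scale $r$ supported in them and equal to $1$ at their centres. Then
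\[
\sum_i|\alpha_{ji}|^2\le Cc_0^2r^{2s}(r/h)^d=Cc_0^2\log(1/(h\delta)).
\]
By \eqref{eq:log}, Lemma~\ref{lem:test}(a) applies for small $c_0$, and \eqref{eq:test} gives \eqref{eq:low1}.

\emph{The relative error.} Put $r=(h^d\log(1/\delta))^{1/(2s+d)}$. Take a single bump $\psi_1$ of scale $r$, supported in the ball of radius $r$ about a point $z_1$ with $|z_1|=2r$, and with $\psi_1(z_1)=1$. Since $f^*(0)=0$ and $s\ge1$, the function $y\mapsto f^*(z_1+ry)/r$ is bounded in $C^s$ on the unit ball. Hence $\|\psi_1f^*\|_{C^s}\le Cr^{1-s}$, and we may take the larger amplitude $\epsilon=c_0r^{s-1}=c_0\er$. As $|f^*|\le Cr$ on the support,
\[
\sum_i|\alpha_{1i}|^2\le Cc_0^2r^{2s}(r/h)^d=Cc_0^2\log(1/\delta).
\]
Lemma~\ref{lem:test}(a) with $N=1$ and \eqref{eq:test} give \eqref{eq:low3}.

\emph{The values.} Put $r=\ev^{1/s}$ and $\epsilon=c_0r^s$, and fix $z\ne0$ in the interior of $\Omega$. By the inverse function theorem there is $t_0>0$ such that $(y,t)\mapsto\varphi_t(z+y)$ is a bi-Lipschitz map from
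\[
\{y\perp f^*(z):|y|\le t_0\}\times[0,t_0]
\]
into $\Omega\setminus\{0\}$. We can therefore find $N\ge\max\{1,cr^{1-d}\}$ orbit segments of $f^*$ of duration $t_0$ in this image, at mutual distances greater than $4r$. Denote their initial and final points by $z_j$ and $z_j'$. Let $\psi_j$ be the indicator function of the $r$-neighbourhood of the $j$-th segment, convolved with a mollifier of radius $r$. These functions have scale $r$ and disjoint supports, and $\psi_j=1$ on the $j$-th segment. Each support is covered by $C/r$ balls of radius $3r$, so
\[
\sum_i|\alpha_{ji}|^2\le Cc_0^2r^{2s+d-1}h^{-d}=Cc_0^2\log\bigl(1/(h^{d-1}\delta)\bigr).
\]
Lemma~\ref{lem:test}(a) applies for small $c_0$: directly if $d=1$, and by \eqref{eq:log} if $d\ge2$.

Let $I_j=\int_0^{t_0}g(\varphi_t(z_j))\,dt$, which is bounded below by a positive constant. The field $f_\zeta$ traverses the $j$-th segment with its speed multiplied by $1+\epsilon\zeta_j$. Hence
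\[
U_{f_\zeta}(z_j)-U_{f_\zeta}(z_j')=\frac{I_j}{1+\epsilon\zeta_j}.
\]
Put $\hat\zeta_j=1$ if $\hat U(z_j)-\hat U(z_j')\le I_j$, and $\hat\zeta_j=-1$ otherwise. If $\hat\zeta_j\ne\zeta_j$, the estimated difference is wrong by at least $I_j\epsilon/(1+\epsilon)$. Then $|\hat U-U_{f_\zeta}|\ge I_j\epsilon/3$ at $z_j$ or at $z_j'$. This proves \eqref{eq:low2}.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:design}, part 2}

Let $R=\min\{\mathcal R,\mathcal R_0\}$, and let $r$ be the largest dyadic number with $r^s\le R/2$. Then $r^s>2^{-s-1}R$ and $\mathcal Q_r\neq\emptyset$. By the definition of $\mathcal R$, we have $\sigma\nu(r)\ge R/2$.

Split each $Q\in\mathcal Q_r$ into $8^d$ equal cubes. At least half of these contain at most $2n_Q/8^d\le n_Q/d$ sites each. Select four such cubes, and place in the interior of each a bump of scale $r$ that equals $1$ at its centre. Take $\epsilon=c_0r^s$, with $c_0$ so small that $f_\zeta\in\mathcal F_\beta$ and $|\alpha_{ji}|\le R/2$.

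If some $Q$ contains no site, then four of the products in Lemma~\ref{lem:test}(b) equal $1$. Otherwise $\sigma>0$ and $\nu(r)\ge R/(2\sigma)$. The product for a bump in $Q$ has at most $n_Q$ factors different from $1$, and each is at least $(1+\nu(r)^2)^{-1}$. By \eqref{eq:nu}, the products sum to at least $4\delta$. In both cases Lemma~\ref{lem:test}(b) applies. By \eqref{eq:test}, for some $\zeta$ the error of the orbital derivative is at least $\epsilon\min_{\mathcal D}g\ge cR$ with probability greater than $\delta$.\hfill$\square$

\end{document}
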